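\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=red]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\stab}{\operatorname{STAB}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\title{An upper bound theorem for 2-level polytopes}
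\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kupavskii and Weltge found the optimal trade-off between the numbers of vertices and facets of a $d$-dimensional 2-level polytope. Far less was known about the faces in between: the best bounds on their total number were exponential from below and $d^{d+o(d)}$ from above.

We determine the extremal behaviour of the whole $f$-vector. Every 2-level polytope has an $f$-vector that is dominated, up to a factor $2^{O(d)}$, by a member of an explicit family of sequences. Conversely, every member of this family is reached by the stable set polytope of a perfect graph, up to a factor that is at most $(\log d)^{O(d)}$ and is $2^{O(d)}$ outside a narrow range of parameters. In particular, the largest number of faces is $d^{d/2+o(d)}$. The trade-off between vertices and facets extends to faces of dimension $k-1$ and codimension $k$, with a change of regime at $k=d^{2/3}$.

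We also show that the largest number of maximal zero submatrices in a matrix of rank at most $d$ with entries in $\{0,\ldots,\Delta\}$ is $(\Delta d)^{d/2+o(d)}$. The upper bounds come from the geometry of numbers.
\end{abstract}

\section{Introduction}

We say that a polytope is \emph{2-level} when the linear function defining any one of its facets takes only two values on the vertices. Equivalently, the polytope has a slack matrix with entries $0$ and $1$. Cubes, cross-polytopes, Birkhoff polytopes, order polytopes and stable set polytopes of perfect graphs all have this property. The class links polyhedral combinatorics to semidefinite programming and to the log-rank conjecture; see~\cite{ACF,Bohn,GPT}.

Let $f_k(P)$ be the number of $k$-dimensional faces of $P$. The two ends of the vector $(f_0,\ldots,f_{d-1})$ are well understood, thanks to the following solution of a conjecture of Bohn, Faenza, Fiorini, Fisikopoulos, Macchia and Pashkovich~\cite{Bohn}.

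\begin{theorem}[Kupavskii and Weltge~\cite{KW}]
\label{thm:KW}
If $P$ is a 2-level polytope of dimension $d$, then $f_0(P)f_{d-1}(P)\le d2^{d+1}$.
\end{theorem}

Kupavskii and Tsarev~\cite{KT} proved a stability version of this theorem. Kupavskii and Noskov~\cite{KN1,KN2} studied its analogue for several families of sets with pairwise small intersections.

These results say little about the remaining face numbers. Bohn et al.~\cite{Bohn} consider the largest total number $f(d)$ of faces of a 2-level $d$-polytope in their discussion of the number of such polytopes, and they record that $f(d)\le 2^{d^2}$. A bound of Oum, S\ae ther and Vatshelle~\cite[Theorem~4.2]{OSV}, applied to the slack matrix, gives $f(d)\le (d+2)^{d+1}$. The estimate $d^{d+o(d)}$ in fact holds for all $0/1$-polytopes, and in that larger class it is sharp by recent work of Castillo and Ferroni~\cite{CF}. In the other direction, the cube has $3^d$ faces, and we know of no earlier family of 2-level polytopes with superexponentially many faces.

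This paper shows that $f(d)=d^{d/2+o(d)}$, and it finds all trade-offs between the face numbers to the same accuracy.

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$. Logarithms are binary. The letters $C$ and $c$ denote positive absolute constants that may change from line to line. The dimension of the linear span of a set of vectors $\aaa$ is denoted by $\rk\aaa$.

For a subset $S$ of a finite set $V$, let $\one_S\in\R^V$ be its characteristic vector, and put $x(S)=\sum_{v\in S}x_v$ for $x\in\R^V$. The \emph{stable set polytope} $\stab(G)$ of a graph $G$ is the convex hull of the vectors $\one_S$ over all stable sets $S$ of $G$. The complement of $G$ is $\overline G$.

For a fixed dimension $d$, and for $u>0$ and $\alpha,\beta\ge0$, define
\begin{align*}
    \psi(u;\alpha,\beta)=\max\left\{1,\ \min\left\{\frac{\alpha}{u},\ \frac{\beta u}{d}\right\}\right\}.
\end{align*}
We will use repeatedly that
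\begin{align}
\label{eq:psi}
    \psi(d/u;\beta,\alpha)=\psi(u;\alpha,\beta)\le \max\big\{1,\sqrt{\alpha\beta/d}\big\}.
\end{align}

\subsection{Problem statement and results}

We address the following question.

\begin{problem}
\label{problem:main}
How large can the face numbers of a 2-level polytope of dimension $d$ be, one at a time and simultaneously?
\end{problem}

Our main result answers it up to lower order terms in the exponent.

\begin{theorem}
\label{thm:main}
The following holds for every $d\ge2$.
\begin{enumerate}[label=(\roman*)]
    \item For every 2-level polytope $P$ of dimension $d$ there are $u_1,\ldots,u_d\in[1,d]$ such that
    \begin{align*}
        f_k(P)\le C^d\prod_{i=1}^d\psi(u_i;k+1,d-k)\qquad\text{for all } 0\le k\le d-1.
    \end{align*}
    \item For all real numbers $u_1,\ldots,u_d\in[1,d]$ there is a 2-level polytope $P$ of dimension $d$ such that
    \begin{align*}
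        f_k(P)\ge c^d(\log d)^{-w/2}\prod_{i=1}^d\psi(u_i;k+1,d-k)\qquad\text{for all } 0\le k\le d-1.
    \end{align*}
    Here $w$ is the number of indices $i$ with $\sqrt{d/\log d}<u_i<\sqrt{d\log d}$. One can take $P=\stab(G)$ for a perfect graph $G$.
\end{enumerate}
\end{theorem}

In both parts the numbers $u_i$ and the polytope do not depend on $k$. Consequently, maximizing any product of face numbers reduces to a problem in the single variable $u$. The simplest case is that of one face number.

\begin{corollary}
\label{cor:ubt}
Let $0\le k\le d-1$ and $\kappa=\min\{k+1,d-k\}$. The maximum of $f_k(P)$ over 2-level $d$-polytopes lies between
\begin{align*}
    \Big(c\min\Big\{\kappa,\frac d{\log d}\Big\}\Big)^{d/2}\quad\text{and}\quad (C\kappa)^{d/2}.
\end{align*}
In particular, $(cd/\log d)^{d/2}\le f(d)\le (Cd)^{d/2}$.
\end{corollary}

Thus the largest number of faces of a 2-level polytope is essentially the square root of the largest number of faces of a $0/1$-polytope. The next corollary extends the trade-off of Theorem~\ref{thm:KW} to other pairs of dimensions.

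\begin{corollary}
\label{cor:tradeoff}
For every 2-level $d$-polytope $P$ and all $k,\ell\in[d]$ we have
\begin{align*}
    f_{k-1}(P)\,f_{d-\ell}(P)\le \Big(C\max\Big\{\sqrt k,\ \sqrt\ell,\ \frac{k\ell}d\Big\}\Big)^d.
\end{align*}
For all $k,\ell\le d/\log d$ this is sharp up to the value of $C$.
\end{corollary}

For $k=\ell\le d^{2/3}$, the product of the two face numbers obeys the same bound $(Ck)^{d/2}$ as each of them alone. Beyond $d^{2/3}$ this is no longer true. For $k=\ell=1$ we recover Theorem~\ref{thm:KW} only up to the base of the exponent.

We also count flags, that is, maximal chains of faces.

\begin{theorem}
\label{thm:flags}
The largest number of flags of a 2-level $d$-polytope lies between $d!\,(cd/\log d)^{d/2}$ and $d!\,(Cd)^{d/2}$.
\end{theorem}

\subsection{Zero submatrices and overlapping families}

The faces of a polytope correspond to the maximal zero submatrices of its slack matrix, where we allow the set of rows or the set of columns to be empty. Our upper bound uses only this description, and it applies to any nonnegative integer matrix.

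\begin{theorem}
\label{thm:matrix}
Let $\Delta\ge1$ be an integer. A matrix of real rank at most $d$ with entries in $\{0,1,\ldots,\Delta\}$ has at most $(C\Delta d)^{d/2}$ maximal zero submatrices. There are such matrices with at least $(\Delta d)^{(1/2-o(1))d}$ maximal zero submatrices, where $o(1)\to0$ as $d\to\infty$, uniformly in $\Delta$.
\end{theorem}

For $\Delta=1$ this counts the distinct unions of neighbourhoods across a cut of real rank $d$ in a graph. The bound $(d+1)^d$ for this quantity underlies the algorithms of~\cite{OSV}. Theorem~\ref{thm:matrix} halves its exponent and shows that the new exponent is the right one.

In the terminology of~\cite{KN1,KN2}, families $\ff_1,\ff_2\subset2^{[n]}$ are \emph{$m$-overlapping} if $|F_1\cap F_2|\le m$ whenever $F_1\in\ff_1$ and $F_2\in\ff_2$. The matrix with entries $m-|F_1\cap F_2|$ has rank at most $n+1$. Hence, for $m\ge1$, there are at most $(Cmn)^{(n+1)/2}$ maximal pairs of subfamilies in which all cross intersections have size exactly $m$. For $m=1$, the cliques and stable sets of the graphs in Section~\ref{sec:construction} give $n^{n/2-o(n)}$ such pairs.

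\subsection{Organization of the paper}

Section~\ref{sec:tools} collects the known results that we need, and Section~\ref{sec:sketch} explains the ideas. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:main}. Theorems~\ref{thm:flags} and~\ref{thm:matrix} are proved in Section~\ref{sec:rest}.

\section{Tools}
\label{sec:tools}

\subsection{Convex bodies}

Let $K\subset\R^n$ be a convex body with $K=-K$, and let $K^\circ$ be its polar.

\begin{theorem}[Milman~\cite{Milman}; see {\cite[Chapter~7]{Pisier}}]
\label{thm:milman}
There is an ellipsoid $E$ centred at the origin such that $K$ is covered by $C^n$ translates of $E$ and $K^\circ$ is covered by $C^n$ translates of $E^\circ$.
\end{theorem}

For Theorem~\ref{thm:flags} we use the Blaschke--Santal\'o inequality~\cite{Santalo} in the form
\begin{align}
\label{eq:santalo}
    \vol(K)\vol(K^\circ)\le (C/n)^n.
\end{align}

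\subsection{Lattices}

We follow Regev and Stephens-Davidowitz~\cite{RSD}. The \emph{dual} $\Lambda^*$ of a lattice $\Lambda$ consists of the vectors in the span of $\Lambda$ that have integer scalar products with all of $\Lambda$. A sublattice $\Lambda'$ is \emph{primitive} if it is the intersection of $\Lambda$ with a subspace. In that case $\Lambda/\Lambda'$ is the lattice obtained by projecting $\Lambda$ onto the orthogonal complement of $\Lambda'$. A lattice is \emph{stable} if its determinant is $1$ and each of its sublattices has determinant at least $1$.

\begin{theorem}[Canonical filtration~\cite{Grayson,Stuhler}; see {\cite[Section~2]{RSD}}]
\label{thm:filtration}
Every lattice $\Lambda$ has a chain of primitive sublattices $\{0\}=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_r=\Lambda$ such that $\Lambda_j/\Lambda_{j-1}=\sigma_j\Gamma_j$, where the lattices $\Gamma_j$ are stable and $0<\sigma_1<\dots<\sigma_r$.
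\end{theorem}

For $\gamma>0$ and a discrete set $Z$, put $\rho_\gamma(Z)=\sum_{z\in Z}e^{-\pi|z|^2/\gamma^2}$. Let $\Lambda$ have rank $n$, let $z$ lie in its span, and let $\Lambda'$ be a primitive sublattice. The Poisson summation formula and two of its standard consequences~\cite[Section~2]{RSD} are
\begin{align}
    \rho_\gamma(\Lambda)&=\gamma^n(\det\Lambda)^{-1}\rho_{1/\gamma}(\Lambda^*),\label{eq:poisson}\\
    \rho_\gamma(\Lambda-z)&\le\rho_\gamma(\Lambda),\label{eq:shift}\\
    \rho_\gamma(\Lambda)&\le\rho_\gamma(\Lambda')\,\rho_\gamma(\Lambda/\Lambda').\label{eq:split}
\end{align}

The \emph{covering radius} of a lattice is the largest distance from a point of its span to the lattice. By~\cite[Theorem~6.7]{RSD}, a stable lattice of rank $n$ has covering radius $O(L_n\sqrt n)$, where $L_n$ is the largest isotropic constant of a symmetric convex body of dimension at most $n$. Klartag and Lehec~\cite{KL} proved that $L_n=O(1)$. Together these results give the following.

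\begin{theorem}[\cite{KL,RSD}]
\label{thm:covering}
A stable lattice of rank $n$ has covering radius at most $C\sqrt n$.
\end{theorem}

We need it in the form below. The first step of the proof is the Voronoi cell argument of~\cite{CDLP}.

\begin{claim}
\label{claim:mass}
If $\Gamma$ is stable of rank $n$ and $\gamma>0$, then both $\rho_\gamma(\Gamma)$ and $\rho_\gamma(\Gamma^*)$ are at most $(C\max\{1,\gamma\})^n$.
\end{claim}

\begin{proof}
The Voronoi cell $V$ of $\Gamma$ is symmetric and has volume $1$. By Theorem~\ref{thm:covering}, it lies in the ball of radius $\mu=C\sqrt n$ about the origin. Its translates by $\Gamma$ tile the space, so
\begin{align*}
    1=\sum_{x\in\Gamma}\int_V e^{-\pi|x+v|^2}dv
     =\sum_{x\in\Gamma}e^{-\pi|x|^2}\int_V e^{-\pi|v|^2}\cosh(2\pi\langle x,v\rangle)\,dv
     \ge e^{-\pi\mu^2}\rho_1(\Gamma).
\end{align*}
By~\eqref{eq:poisson}, we get $\rho_1(\Gamma^*)=\rho_1(\Gamma)\le C^n$. Since $\rho_\gamma$ increases with $\gamma$, this settles the case $\gamma\le1$. For $\gamma>1$, formula~\eqref{eq:poisson} gives $\rho_\gamma(\Gamma)=\gamma^n\rho_{1/\gamma}(\Gamma^*)\le\gamma^n\rho_1(\Gamma^*)$, and the same holds with $\Gamma$ and $\Gamma^*$ interchanged.
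\end{proof}

\subsection{Perfect graphs}

Bipartite graphs are perfect. Perfection is preserved by taking complements~\cite{Lovasz}, by taking disjoint unions, and by gluing two graphs along a clique.

\begin{theorem}[Chv\'atal~\cite{Chvatal}, Fulkerson~\cite{Fulkerson}]
\label{thm:chvatal}
If $G$ is perfect, then $\stab(G)$ is defined by the inequalities $x_v\ge0$ for all vertices $v$ and $x(K)\le1$ for all cliques $K$.
\end{theorem}

In particular, a perfect graph on $n$ vertices gives a 2-level polytope of dimension $n$.

\section{Sketch of the proof of Theorem~\ref{thm:main}}
\label{sec:sketch}

Represent the vertices and the facets by vectors whose scalar products are the slacks. A $k$-dimensional face $F$ is spanned by $\alpha=k+1$ vertices and is cut out by $\beta=d-k$ facets. Let $x_F$ be the sum of these vertices and $y_F$ the sum of these facets. Each of the two sums determines $F$. This observation is the basis of the counts in~\cite{FMP,OSV}, and it leads to the bound $d^{d+o(d)}$.

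We use both sums at once. For distinct faces $F$ and $F'$ we have $\langle x_F-x_{F'},y_F-y_{F'}\rangle<0$. Therefore, for \emph{any} subspace $W$, the face is determined by $x_F$ modulo $W$ together with the restriction of $y_F$ to $W$. Informally, in each coordinate we may read whichever of the two sums is cheaper to describe.

Imagine a coordinate that is nonzero for a fraction $1/u$ of the vertices. Since slacks are at most $1$, one expects it to be nonzero for a fraction of only about $u/d$ of the facets. In this coordinate $x_F$ takes about $\alpha/u$ values and $y_F$ takes about $\beta u/d$ values, which explains the function $\psi$. Such coordinates need not exist. The canonical filtration of the lattice generated by the vertices replaces them, once Theorem~\ref{thm:milman} has supplied the right Euclidean structure.

For the lower bound we start from the permutohedron. It is the Minkowski sum of the $\binom s2$ edges of a simplex with $s$ vertices, and it has $s!$ vertices. It is not 2-level for large $s$. However, by the Cayley trick~\cite{HRS}, it is a section of a 2-level polytope that has one extra coordinate for each edge. The extra coordinates are too expensive for one permutohedron, but many permutohedra can share them. With $s\approx\sqrt{d/\log d}$ and about $d/s$ copies, we get roughly $(s!)^{d/s}=d^{d/2-o(d)}$ faces. Copies of size $s$ realize the value $u=s$, and passing to the complementary graph realizes $u=d/s$. Permutohedra also drive the construction of $0/1$-polytopes with many facets in~\cite{CF}.

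\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\subsection{Pairs of points in dual lattices}

\begin{lemma}
\label{lemma:pairs}
For every lattice $\Lambda\subset\R^n$ of rank $n$ there are positive numbers $u_1,\ldots,u_n$ with the following property. Let $Z\subset\Lambda\times\Lambda^*$ be such that
\begin{align}
\label{eq:nonorth}
    \langle x-x',y-y'\rangle\ne0\quad\text{for all distinct }(x,y),(x',y')\in Z.
\end{align}
Suppose that the first components of the pairs in $Z$ lie in a ball of radius $R>0$, and the second components lie in a ball of radius $R'>0$. Then
\begin{align*}
    |Z|\le C^n\prod_{i=1}^n\max\left\{1,\min\left\{\frac R{u_i},\frac{R'u_i}n\right\}\right\}.
\end{align*}
\end{lemma}

\begin{proof}
Take the filtration from Theorem~\ref{thm:filtration}, and let $n_j$ be the rank of $\Gamma_j$. The list $u_1,\ldots,u_n$ consists of the numbers $\sigma_j\sqrt n$, each repeated $n_j$ times.

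Put $\gamma=R/\sqrt n$ and $\gamma'=R'/\sqrt n$. As the $\sigma_j$ increase, there is $h\in\{0,\ldots,r\}$ such that $\gamma'\sigma_j\le\gamma/\sigma_j$ holds exactly for $j\le h$. Let $W$ be the span of $\Lambda_h$, and denote orthogonal projections by $\operatorname{pr}$. Consider the map
\begin{align*}
    Z\to(\Lambda/\Lambda_h)\times\Lambda_h^*,\qquad (x,y)\mapsto(\operatorname{pr}_{W^\perp}x,\ \operatorname{pr}_Wy).
\end{align*}
If two pairs have the same image, then $x-x'\in W$ and $y-y'\in W^\perp$. So the map is injective by~\eqref{eq:nonorth}.

By~\eqref{eq:shift}, a ball of radius $R$ in $W^\perp$ contains at most $e^{\pi R^2/\gamma^2}\rho_\gamma(\Lambda/\Lambda_h)$ points of $\Lambda/\Lambda_h$. The same argument applies to $\Lambda_h^*$ with $R'$ and $\gamma'$. Hence
\begin{align*}
    |Z|\le e^{2\pi n}\rho_\gamma(\Lambda/\Lambda_h)\,\rho_{\gamma'}(\Lambda_h^*).
\end{align*}
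The lattice $\Lambda/\Lambda_h$ has a filtration with successive quotients $\sigma_j\Gamma_j$ for $j>h$. The primitive sublattices $\Lambda_h^*\cap\Lambda_j^\perp$, $0\le j\le h$, form a filtration of $\Lambda_h^*$ with successive quotients $(\sigma_j\Gamma_j)^*=\sigma_j^{-1}\Gamma_j^*$ for $1\le j\le h$. Applying~\eqref{eq:split} repeatedly and then Claim~\ref{claim:mass}, we obtain
\begin{align*}
    |Z|&\le e^{2\pi n}\prod_{j>h}\rho_{\gamma/\sigma_j}(\Gamma_j)\prod_{j\le h}\rho_{\gamma'\sigma_j}(\Gamma_j^*)\\
    &\le C^n\prod_{j=1}^r\max\big\{1,\min\{\gamma/\sigma_j,\gamma'\sigma_j\}\big\}^{n_j},
\end{align*}
where the last step uses the choice of $h$. For $u=\sigma_j\sqrt n$ we have $\gamma/\sigma_j=R/u$ and $\gamma'\sigma_j=R'u/n$, so this is the required bound.
\end{proof}

\subsection{The upper bound}
\label{sec:upper}

\begin{definition}
Let $\aaa,\bb\subset\R^n$. Subsets $\aaa_0\subset\aaa$ and $\bb_0\subset\bb$ form a \emph{closed pair} if $\aaa_0=\aaa\cap\bb_0^\perp$ and $\bb_0=\bb\cap\aaa_0^\perp$.
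\end{definition}

Closed pairs are exactly the maximal zero submatrices of the matrix of scalar products.

\begin{proposition}
\label{prop:closed}
Let each of the finite sets $\aaa,\bb$ span $\R^n$, and suppose that $\langle a,b\rangle\in\{0,\ldots,\Delta\}$ for all $a\in\aaa$ and $b\in\bb$. Then there are positive numbers $u_1,\ldots,u_n$ such that, for all $\alpha,\beta\ge1$, the number of closed pairs with $\rk\aaa_0\le\alpha$ and $\rk\bb_0\le\beta$ is at most
\begin{align*}
    C^n\prod_{i=1}^n\max\left\{1,\min\left\{\frac\alpha{u_i},\frac{\Delta\beta u_i}n\right\}\right\}.
\end{align*}
\end{proposition}

\begin{proof}
Put $K=\conv(\aaa\cup-\aaa)$, so that $\bb\subset\Delta K^\circ$. Applying an invertible linear map to $\aaa$ and its inverse transpose to $\bb$ preserves all scalar products. We may therefore assume that the ellipsoid given by Theorem~\ref{thm:milman} is the unit ball.

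Let $\Lambda$ be the additive group generated by $\aaa$. Its elements have integer scalar products with the spanning set $\bb$. So $\Lambda$ is a lattice of rank $n$, and $\bb\subset\Lambda^*$. Take $u_1,\ldots,u_n$ from Lemma~\ref{lemma:pairs}. They do not depend on $\alpha$ and $\beta$.

For a closed pair $F=(\aaa_0,\bb_0)$, let $x_F$ be the sum of a maximal linearly independent subset of $\aaa_0$. Define $y_F$ in the same way from $\bb_0$. Then $\langle x_F,y_F\rangle=0$. Let $F'=(\aaa_0',\bb_0')$ be another closed pair. Since all scalar products are nonnegative, $\langle x_F,y_{F'}\rangle=0$ implies $\aaa_0\perp\bb_0'$, that is, $\aaa_0\subset\aaa_0'$. Similarly, $\langle x_{F'},y_F\rangle=0$ implies $\aaa_0'\subset\aaa_0$. Both inclusions cannot hold for $F\ne F'$, and thus
\begin{align*}
    \langle x_F-x_{F'},y_F-y_{F'}\rangle=-\langle x_F,y_{F'}\rangle-\langle x_{F'},y_F\rangle<0.
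\end{align*}
In particular, the pairs $(x_F,y_F)$ are distinct and satisfy~\eqref{eq:nonorth}.

For the closed pairs that we count, $x_F\in\alpha K$ and $y_F\in\Delta\beta K^\circ$. The first body is covered by $C^n$ balls of radius $\alpha$, and the second by $C^n$ balls of radius $\Delta\beta$. It remains to apply Lemma~\ref{lemma:pairs} to each of the $C^{2n}$ pairs of balls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $P\subset\R^d$, put $n=d+1$, and let $\aaa$ consist of the vectors $(v,1)$, where $v$ is a vertex of $P$. For each facet take the vector $b\in\R^n$ such that $\langle(v,1),b\rangle$ equals $0$ for the vertices on this facet and $1$ for the other vertices. Let $\bb$ be the set of these vectors. Both sets span $\R^n$.

A $k$-dimensional face gives a closed pair, formed by its vertices and the facets containing it. This pair has ranks $k+1$ and $d-k$, and it determines the face. Proposition~\ref{prop:closed} with $\Delta=1$ now yields
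\begin{align*}
    f_k(P)\le C^{d+1}\prod_{i=1}^{d+1}\psi(u_i;k+1,d-k)\qquad\text{for all }0\le k\le d-1.
\end{align*}
By~\eqref{eq:psi}, the last factor is at most $\sqrt d$, and we absorb it into $C^d$. If $u_i<1$ or $u_i>d$, then the corresponding factor equals $1$ for all $k$, so we may replace this $u_i$ by $1$.
\end{proof}

\subsection{The construction}
\label{sec:construction}

\begin{definition}
A \emph{clique face} of $\stab(G)$ is a nonempty face of the form $\{x\in\stab(G): x(K)=1\text{ for all }K\in\kk\}$, where $\kk$ is a nonempty family of cliques of $G$.
\end{definition}

Let $m\ge0$, let $s_1,\ldots,s_m\ge2$ be powers of two, and let $t$ be a positive integer with $t\ge\binom{s_i}2$ for all $i$. Put $n=t+s_1+\dots+s_m$.

For each $i$ we choose a sequence $e_i(1),\ldots,e_i(t)$ of two-element subsets of $[s_i]$. For a power of two $q\le s_i$, cut $[s_i]$ into consecutive intervals of length $q$, which we call \emph{$q$-intervals}. We first list the pairs that lie inside a $2$-interval, then the remaining pairs that lie inside a $4$-interval, and so on. After all $\binom{s_i}2$ pairs are listed, we continue arbitrarily. Thus the first $s_i(q-1)/2$ terms are exactly the pairs that lie inside a $q$-interval.

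Define a graph $G=G(t;s_1,\ldots,s_m)$ on the vertex set $[t]\sqcup X_1\sqcup\dots\sqcup X_m$, where $X_i=\{i\}\times[s_i]$, as follows:
\begin{itemize}
    \item the sets $[t],X_1,\ldots,X_m$ are cliques;
    \item there are no edges between $X_i$ and $X_{i'}$ for $i\ne i'$;
    \item a vertex $a\in[t]$ is adjacent to $(i,p)$ if and only if $p\notin e_i(a)$.
\end{itemize}
The subgraph on $[t]\cup X_i$ is the complement of a bipartite graph. These subgraphs are glued along the clique $[t]$, so $G$ is perfect.

\begin{lemma}
\label{lemma:construction}
Let $\alpha,\beta\ge1$ be integers with $\alpha+\beta=n+1$. The number of clique faces of $\stab(G)$ of dimension $\alpha-1$ is at least
\begin{align*}
    (3e)^{-n}\prod_{i=1}^m M_i^{s_i},\qquad\text{where}\quad M_i=\max\left\{1,\min\left\{\frac\alpha{s_i},\frac{\beta s_i}n\right\}\right\}.
\end{align*}
\end{lemma}

\begin{proof}
For $S\subset[s_i]$, the set
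\begin{align*}
    K(i,S)=(\{i\}\times S)\cup\{a\in[t]: e_i(a)\cap S=\varnothing\}
\end{align*}
is a clique. Choose $h\in[t]$. For every $i$, either declare $i$ \emph{free} or choose a function $g_i:[s_i]\to\Z$. Let $F$ be the face defined by the equation $x([h])=1$ together with the equations $x(K(i,S))=1$, where $i$ is not free and $S$ ranges over the nonempty sets of the form $\{p: g_i(p)\ge\theta\}$.

We first find the vertices of $F$. A stable set $I$ with $\one_I\in F$ contains exactly one vertex $a$ of $[t]$, and $a\le h$. It contains at most one vertex $(i,p)$ of each $X_i$, and such a vertex must satisfy $p\in e_i(a)$. If $S$ misses $e_i(a)$, then $a\in K(i,S)$ and the corresponding equation holds. If $S$ meets $e_i(a)$, then the equation says that $I$ contains a vertex $(i,p)$ with $p\in S$. Hence the vertices of $F$ are obtained by making the following choices:
\begin{itemize}
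    \item an element $a\in[h]$;
    \item for each non-free $i$, a vertex $(i,p)$ such that $p$ maximizes $g_i$ on $e_i(a)$;
    \item for each free $i$, either nothing or a vertex $(i,p)$ with $p\in e_i(a)$.
\end{itemize}
In particular, $F$ is a clique face. It determines the set of maximizers of $g_i$ on $e_i(a)$ for every non-free $i$ and every $a\le h$.

Next we find the dimension of $F$. Its projection to the coordinates $[t]$ is a simplex of dimension $h-1$. On the direction space of $F$, the kernel of this projection is spanned by the differences of vertices that have the same $a$. Therefore
\begin{align}
\label{eq:dim}
    \dim F=h-1+\sum_{i=1}^m\dim D_i,
\end{align}
where the subspaces $D_i\subset\R^{X_i}$ are as follows. For non-free $i$, the space $D_i$ is spanned by the vectors $\one_{\{(i,p)\}}-\one_{\{(i,p')\}}$ such that $g_i(p)=g_i(p')$ and $\{p,p'\}=e_i(a)$ for some $a\le h$. For free $i$, it is spanned by the vectors $\one_{\{(i,p)\}}$ such that $p\in e_i(a)$ for some $a\le h$.

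We now consider two cases.

\medskip
\noindent\textbf{Case 1: $\alpha\le t$.} Take $h=\alpha$, let no index be free, and let all $g_i$ be injective. Then $\dim F=\alpha-1$ by~\eqref{eq:dim}.

Let $q_i$ be the largest power of two with $q_i\le s_i$ and $s_i(q_i-1)/2\le\alpha$. If $q_i=s_i$, then $q_i\ge\beta s_i/n$. Otherwise $s_i(2q_i-1)/2>\alpha$, and so $q_i>\alpha/s_i$. In both cases $q_i\ge M_i$.

Every pair inside a $q_i$-interval occurs among $e_i(1),\ldots,e_i(h)$. Thus $F$ determines the linear order that $g_i$ induces on each $q_i$-interval. These orders can be prescribed arbitrarily, so we obtain at least
\begin{align*}
    \prod_{i=1}^m(q_i!)^{s_i/q_i}\ge\prod_{i=1}^m(M_i/e)^{s_i}
\end{align*}
distinct faces.

\medskip
\noindent\textbf{Case 2: $\alpha>t$.} Now $\beta-1=n-\alpha<\sum_is_i$. Hence we can fix integers $r_i$ with
\begin{align*}
    \lfloor(\beta-1)s_i/n\rfloor\le r_i\le s_i\qquad\text{and}\qquad\sum_{i=1}^m r_i=\beta-1.
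\end{align*}
Take $h=t$. Declare $i$ free if $r_i=0$, and otherwise let $g_i$ be any surjection onto $[r_i]$. All pairs in $[s_i]$ occur among the $e_i(a)$, so $\dim D_i=s_i-r_i$ for every $i$. By~\eqref{eq:dim}, we have $\dim F=n-1-\sum_ir_i=\alpha-1$.

The face determines all comparisons between values of $g_i$, and hence it determines the surjection $g_i$. For $r_i\ge1$ there are at least $r_i!\,r_i^{s_i-r_i}\ge(r_i/e)^{s_i}$ surjections. Moreover, $3\max\{1,r_i\}\ge r_i+2\ge M_i$. So we obtain at least $\prod_i(M_i/(3e))^{s_i}$ distinct faces.
\end{proof}

\subsection{Passing to the complement}

The next lemma is a form of Fulkerson's anti-blocking duality~\cite{Fulkerson}. We include the proof because we need the dimensions.

\begin{lemma}
\label{lemma:complement}
Let $G$ be a perfect graph on $n$ vertices. The number of $(n-1-k)$-dimensional faces of $\stab(\overline G)$ is at least the number of $k$-dimensional clique faces of $\stab(G)$.
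\end{lemma}

\begin{proof}
Let $F$ be a $k$-dimensional clique face, and let $x$ be a point in its relative interior. Let $\kk$ be the family of all cliques $K$ with $x(K)=1$. These are exactly the cliques whose inequality is tight on all of $F$. The inequality $\langle x,y\rangle\le1$ is valid for $y\in\stab(\overline G)$, and it defines the face
\begin{align*}
    F^*=\conv\{\one_K:K\in\kk\}.
\end{align*}
Since $F$ is a clique face, it is cut out by the equations of $\kk$. Hence $F^*$ determines $F$.

By Theorem~\ref{thm:chvatal}, the vectors $\one_K$ with $K\in\kk$ and the vectors $\one_{\{v\}}$ with $x_v=0$ together have rank $n-k$. Suppose that $x_v=0$. Then $v$ belongs to some $K\in\kk$, because otherwise $x+\varepsilon\one_{\{v\}}$ would lie in $F$ for small $\varepsilon>0$, whereas the coordinate $v$ vanishes on $F$. The clique $K\setminus\{v\}$ is also in $\kk$, and $\one_{\{v\}}=\one_K-\one_{K\setminus\{v\}}$. Thus the vectors $\one_K$, $K\in\kk$, alone have rank $n-k$. They lie in the affine hyperplane $\langle x,y\rangle=1$, so $\dim F^*=n-1-k$.
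\end{proof}

\subsection{The lower bound}

We may assume that $d$ is large, since for bounded $d$ the cube satisfies Theorem~\ref{thm:main}(ii) with a small enough $c$. Put $\tau=\sqrt{d/\log d}\ge2$. We first treat parameters that do not exceed $\sqrt d$.

\begin{claim}
\label{claim:onesided}
Let $1\le n\le d$ and $v_1,\ldots,v_n\in[1,\sqrt d]$. Suppose that exactly $w'$ of the $v_i$ exceed $\tau$. Then there is a perfect graph $G$ on $n$ vertices such that, for all integers $\alpha,\beta\ge1$ with $\alpha+\beta=n+1$, the number of clique faces of $\stab(G)$ of dimension $\alpha-1$ is at least
\begin{align*}
    c^d(\log d)^{-w'/2}\prod_{i=1}^n\psi(v_i;\alpha,\beta).
\end{align*}
\end{claim}

\begin{proof}
Let $\bar v_i$ be the largest power of two that is at most $\min\{v_i,\tau\}$. Then
\begin{align}
\label{eq:round}
    \psi(\bar v_i;\alpha,\beta)\ge\frac{\bar v_i}{v_i}\,\psi(v_i;\alpha,\beta).
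\end{align}
The ratio $\bar v_i/v_i$ is at least $1/2$ if $v_i\le\tau$, and it is at least $1/(2\sqrt{\log d})$ otherwise.

Discard any $\min\{n,\lceil\tau^2\rceil\}$ of the indices, and also all indices with $\bar v_i=1$. For each power of two $s\ge2$, split the remaining indices with $\bar v_i=s$ into groups of size $s$, discarding fewer than $s$ of them. Let $s_1,\ldots,s_m$ be the sizes of all the groups, and let $t\ge1$ be the number of discarded indices. If $m\ge1$, then $t\ge\tau^2\ge s_j^2$ for all $j$. So $G=G(t;s_1,\ldots,s_m)$ is defined, and it has $n$ vertices.

As $n\le d$, Lemma~\ref{lemma:construction} gives at least $(3e)^{-d}\prod\psi(\bar v_i;\alpha,\beta)$ faces, where the product is over the indices that were not discarded. In view of~\eqref{eq:round}, it remains to show that the discarded indices contribute at most $C^d$ to $\prod_i\psi(v_i;\alpha,\beta)$.

Since $\beta\le d$, we have $\psi(v_i;\alpha,\beta)\le v_i$. This is less than $2$ when $\bar v_i=1$. The number of other discarded indices is at most $\tau^2+1+2\tau\le4d/\log d$. Each contributes at most $\sqrt d$, so together they contribute at most $4^d$.
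\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $I_1=\{i:u_i\le\sqrt d\}$ and $I_2=[d]\setminus I_1$, and put $n_j=|I_j|$. Apply Claim~\ref{claim:onesided} to the numbers $u_i$, $i\in I_1$, to get a graph $G_1$. Apply it to the numbers $d/u_i$, $i\in I_2$, to get a graph $G_2$. The corresponding values $w_1,w_2$ of $w'$ add up to $w$. If $I_j$ is empty, then $G_j$ is the graph without vertices and $w_j=0$.

Put $P_1=\stab(G_1)$ and $P_2=\stab(\overline{G_2})$. For $j=1,2$ and $0\le k_j\le n_j$ we have
\begin{align}
\label{eq:factors}
    f_{k_j}(P_j)\ge c^d(\log d)^{-w_j/2}\prod_{i\in I_j}\psi(u_i;k_j+1,n_j-k_j).
\end{align}
Indeed, for $k_j=n_j$ the left-hand side and the product both equal $1$. For $k_j<n_j$ and $j=1$ this is Claim~\ref{claim:onesided}. For $j=2$ we also use Lemma~\ref{lemma:complement} and the symmetry in~\eqref{eq:psi}.

Let $P=P_1\times P_2$. This is the stable set polytope of the disjoint union of $G_1$ and $\overline{G_2}$, which is a perfect graph on $d$ vertices. Given $k$, put $\theta_j=n_j/d$, $k_1=\lfloor\theta_1k\rfloor$ and $k_2=\lceil\theta_2k\rceil$. Then $k_1+k_2=k$ and $0\le k_j\le n_j$, so $f_k(P)\ge f_{k_1}(P_1)f_{k_2}(P_2)$. Moreover,
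\begin{align*}
    k_j+2\ge\theta_j(k+1)\qquad\text{and}\qquad n_j-k_j+1\ge\theta_j(d-k).
\end{align*}
For $u\in[1,d]$ we have $\psi(u;\alpha+1,\beta+1)\le2\psi(u;\alpha,\beta)$, and for $\theta\in[0,1]$ we have $\psi(u;\theta\alpha,\theta\beta)\ge\theta\psi(u;\alpha,\beta)$. Therefore
\begin{align*}
    \psi(u_i;k_j+1,n_j-k_j)\ge\frac{\theta_j}2\,\psi(u_i;k+1,d-k).
\end{align*}
We substitute this into~\eqref{eq:factors} and multiply the two inequalities. Since $\theta_1^{n_1}\theta_2^{n_2}\ge2^{-d}$, the theorem follows.
\end{proof}

\subsection{Proofs of the corollaries}

In the lower bounds below, all $u_i$ are equal to one number, which is either at most $\sqrt{d/\log d}$ or at least $\sqrt{d\log d}$. Thus $w=0$.

\begin{proof}[Proof of Corollary~\ref{cor:ubt}]
We have $(k+1)(d-k)/d\le\kappa$. By~\eqref{eq:psi}, each factor in Theorem~\ref{thm:main}(i) is at most $\sqrt\kappa$.

For the lower bound put $u=\sqrt{\min\{\kappa,d/\log d\}}$. If $\kappa=k+1$, then $d-k\ge d/2$, and so $\psi(u;k+1,d-k)\ge u/2$. If $\kappa=d-k$, then in the same way $\psi(d/u;k+1,d-k)\ge u/2$. Now apply Theorem~\ref{thm:main}(ii). The bounds on $f(d)$ follow by summing over $k$ and by taking $k=\lfloor d/2\rfloor$, respectively.
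\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tradeoff}]
We need to maximize over $u$ the product
\begin{align*}
    \psi(u;k,d-k+1)\,\psi(u;d-\ell+1,\ell).
\end{align*}
By~\eqref{eq:psi}, its factors are at most $\sqrt k$ and $\sqrt\ell$, respectively. If both exceed $1$, then the product is at most $(k/u)(\ell u/d)=k\ell/d$. This proves the upper bound.

For sharpness we may assume $d\ge4$, so that $k,\ell\le d/2$. If $k\ge\ell$, take $u=\sqrt k$. The first factor is then at least $\sqrt k/2$, and the second is at least $\max\{1,\ell\sqrt k/(2d)\}$. So the product is at least $\frac14\max\{\sqrt k,k\ell/d\}$. If $k<\ell$, the choice $u=d/\sqrt\ell$ works by the symmetry in~\eqref{eq:psi}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:flags} and~\ref{thm:matrix}}
\label{sec:rest}

\subsection{Flags}

\begin{proof}[Proof of Theorem~\ref{thm:flags}]
A polytope of dimension $k$ has at least $(k+1)!$ flags. Applying this to a face and to the corresponding quotient, we see that every $k$-dimensional face of a $d$-polytope belongs to at least
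\begin{align}
\label{eq:flagsperface}
    (k+1)!\,(d-k)!\ge2^{-d-1}(d+1)!
\end{align}
flags. The lower bound now follows from Corollary~\ref{cor:ubt} with $k=\lfloor d/2\rfloor$.

For the upper bound, take $n=d+1$, $\aaa$, $\bb$, $K$ and $\Lambda$ as in Section~\ref{sec:upper}. The cones generated by $\aaa$ and by $\bb$ are dual to each other. Triangulate them without adding new rays, and let $T$ and $T'$ be the numbers of full-dimensional simplicial cones used.

The generators of each of the first $T$ cones, together with the origin, span a simplex in $K$ of volume at least $\det\Lambda/n!$. These simplices have disjoint interiors, so $T\le n!\vol(K)/\det\Lambda$. In the same way $T'\le n!\vol(K^\circ)\det\Lambda$. By~\eqref{eq:santalo}, we get $TT'\le(Cn)^n$.

For a flag $F_0\subset\dots\subset F_d$ of $P$, we can successively choose simplices $S_0\subset\dots\subset S_d$ of the induced triangulation of $P$ with $S_j\subset F_j$ and $\dim S_j=j$. This chain determines the flag. Hence $P$ has at most $n!\,T$ flags. By duality it has at most $n!\,T'$ flags, and $\min\{T,T'\}\le(Cn)^{n/2}$ gives the result.
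\end{proof}

\textbf{Remark.} Together with~\eqref{eq:flagsperface}, this argument gives a second proof of $f(d)\le(Cd)^{d/2}$. It needs only the Blaschke--Santal\'o inequality, and not Theorems~\ref{thm:milman} and~\ref{thm:covering}.

\subsection{Matrices with bounded entries}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
A nonzero matrix of rank $n\le d$ is the matrix of scalar products between two spanning families in $\R^n$. Repeated rows and columns do not affect the count. In Proposition~\ref{prop:closed} with $\alpha=\beta=n$, every factor is at most $\sqrt{\Delta n}$. This gives the upper bound.

For the lower bound, let $R$ be the largest integer with $R(2R-1)\le\Delta$. Then $R\ge1$ and $R\ge\sqrt{\Delta/6}$. Put
\begin{align*}
    s=\big\lfloor\sqrt{d/\log d}\big\rfloor,\qquad m=\Big\lfloor\frac{d-\binom s2}{s+1}\Big\rfloor.
\end{align*}
The rows of our matrix are the tuples $(p,q,r_1,\ldots,r_m)$ of integers with $1\le p<q\le s$ and $-R<r_i\le R$. The columns are the pairs $(i,z)$ with $i\in[m]$ and $z\in\{0,\ldots,R\}^s$. The corresponding entry is
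\begin{align*}
    \binom{r_i-(z_p-z_q)}2=\binom{r_i}2-r_i(z_p-z_q)+\binom{z_p-z_q+1}2,
\end{align*}
where $\binom x2=x(x-1)/2$ for all integers $x$. It is an integer between $0$ and $R(2R-1)$. It vanishes if and only if $r_i-(z_p-z_q)\in\{0,1\}$. The three terms on the right define matrices of rank at most $m$, $ms$ and $\binom s2$, respectively. So the rank of our matrix is at most $d$.

Choose points $g^1,\ldots,g^m\in[0,R)^s$. We require that each of them has first coordinate $0$ and that its $s$ coordinates have distinct fractional parts. Consider the columns
\begin{align*}
    \big(i,\ (\lfloor g^i_p+\theta\rfloor)_{p\in[s]}\big),\qquad i\in[m],\ \theta\in[0,1).
\end{align*}
For fixed $i$ and $p<q$, the difference $z_p-z_q$ takes exactly two values as $\theta$ varies, namely $\lceil g^i_p-g^i_q\rceil$ and $\lceil g^i_p-g^i_q\rceil-1$. Hence a row vanishes on all these columns if and only if $r_i=\lceil g^i_p-g^i_q\rceil$ for every $i$. There is exactly one such row for each pair $p<q$, and these rows form the row set of a maximal zero submatrix.

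This row set determines the integer parts of the coordinates of each $g^i$ and the order of their fractional parts. So there are at least $\big(R^{s-1}(s-1)!\big)^m\ge(R(s-1)/e)^{(s-1)m}$ maximal zero submatrices. Finally, $(s-1)m=(1-o(1))d$ and $R(s-1)/e\ge c\sqrt{\Delta d/\log d}$, which gives the stated bound.
\end{proof}

\section{Conclusion}

Up to a factor $(\log d)^{O(d)}$, the maximal $f$-vectors of 2-level polytopes are the products in Theorem~\ref{thm:main}, and perfect graphs already produce all of them. The polytopes with the most faces are far from the extremal ones in Theorem~\ref{thm:KW}. When all $u_i$ equal $\sqrt{d/\log d}$, our graph has only $2^{d^{1/2+o(1)}}$ stable sets and maximal cliques, and so the polytope has that few vertices and facets.

Two questions remain open. First, we do not know whether the factor $(\log d)^{-w/2}$ in Theorem~\ref{thm:main}(ii) is necessary. In particular, we do not know whether $f(d)^{2/d}$ has order $d$, order $d/\log d$, or an order in between. In our construction the loss comes from the $t$ shared coordinates, which create almost no faces themselves. Second, our method does not give the best constant $C$ in Corollary~\ref{cor:tradeoff}. An exact version of that corollary for fixed $k$ and $\ell$ would be a full generalization of Theorem~\ref{thm:KW}.

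\end{document}
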